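# Darcy's law for evolving microstructure: changes of topology and optimal convergence rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We homogenise Stokes flow in a porous medium with moving walls without mapping the pore space to a periodic reference domain. Grains may therefore nucleate, dissolve and coalesce. Under a Lipschitz condition on the microstructure we prove the rate $\sqrt\varepsilon$ for the velocity and the rate $\varepsilon$ for the pressure, in every bounded Lipschitz domain and for every force in $H^1$. Both rates are optimal. The pressure estimate improves the known rate $\sqrt\varepsilon$ even for fixed periodic media.

## 1. Introduction

**Known results for evolving media.** Wiedemann and Peter [WP1] derived the Darcy law
$$v=K(t,x)(f-\nabla p),\qquad \operatorname{div}v=-\partial_t\Theta$$
from quasi-stationary Stokes flow, where $\Theta$ is the porosity. They assume that the pore space is the image of one periodic domain under uniformly controlled $C^2$ diffeomorphisms, so its topology cannot change. The outer domain is a union of cuboids, the velocity converges weakly, and there is no rate. The extensions to unsteady flow [WP2] and reactive transport [GPPW] use the same transformation method and are also qualitative. Evolving dilute particles [EH] belong to a different scaling regime.

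**Known results for fixed periodic media.** Darcy's law was justified by Tartar [Ta] and Allaire [Al]. The rate $\varepsilon^{1/6}$ of [MM] was improved to $\sqrt\varepsilon$, for both velocity and pressure, by Shen [Sh1]. See [BAO] for connected solids and [Sh2] for piecewise periodic media.

The best result I know is due to Lozinski [Lo]. He proves the rate $\sqrt\varepsilon$ for velocity and pressure in Lipschitz geometry, assuming $f-\nabla p\in H^1(\Omega)$. In a Lipschitz domain this assumption can fail for smooth $f$. He obtains the rate $\varepsilon$ only when there is no outer boundary.

**What is new.**

1. Theorem 1 removes the reference configuration. It contains the Darcy theorem of [WP1], allows changes of topology, and gives strong two-scale convergence of the velocity and its gradient.
2. Theorem 2 gives, to my knowledge, the first rates for the model of [WP1]. They persist through nucleation and complete dissolution of grains.
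3. For fixed periodic media, Theorem 2 removes the regularity assumption on the Darcy solution and improves the pressure rate from $\sqrt\varepsilon$ to $\varepsilon$. It has no logarithmic loss of the kind found for elliptic homogenisation in Lipschitz domains in [KLS].
4. Theorem 3 shows that both exponents are optimal.

As in [WP1], the evolution is prescribed and clogging is excluded.

**Method and credit.** We trap the pore space locally between two periodic media. The inner one supplies an admissible velocity and the outer one an equilibrated stress, in the spirit of Prager and Synge. The pressure rate comes from Aubin–Nitsche duality and a null-Lagrangian cancellation, related to the classical vanishing of the third-order effective term for symmetric scalar operators.

We also use the splitting of pressures in $H^1+\varepsilon L^2$ [Ma], flux correctors [JKO], and a variant of Savaré's domain variation [Sa]. A related pressure norm and multilinear interpolation are used in [Lo].

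## 2. Setting and results

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded Lipschitz domain, and put $d(x)=\operatorname{dist}(x,\mathbb R^N\setminus\Omega)$. The parameter $\varepsilon$ runs through a sequence tending to $0$, and $\Omega_\varepsilon\subset\Omega$ is the open pore space. Time is a parameter, which we mostly suppress. The viscosity is $1$.

We write $\|\cdot\|_A$ for the $L^2(A)$ norm, omitting $A$ when it is the whole domain of the function. We write $e(v)$ for the symmetric gradient and put $\|v\|_\varepsilon^2=\|v\|^2+\varepsilon^2\|\nabla v\|^2$.

### The Stokes problem

We treat two outer boundary conditions.

- **(O) Open boundary.** Here $V_\varepsilon=\{\varphi\in H^1(\Omega)^N:\varphi=0\text{ a.e. outside }\Omega_\varepsilon\}$ and $X=H^1_0(\Omega)$.
- **(W) Wall.** Here $V_\varepsilon$ is intersected with $H_0^1(\Omega)^N$, and $X=H^1(\Omega)/\mathbb R$. Pressures and their norms are taken modulo constants, and all sources have mean zero.

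Let $b_\varepsilon\in H^1(\Omega_\varepsilon)^N$ extend the velocity of the pore walls. We seek $v_\varepsilon\in b_\varepsilon+V_\varepsilon$ and $p_\varepsilon\in L^2(\Omega_\varepsilon)$ with $\operatorname{div}v_\varepsilon=0$ in $\Omega_\varepsilon$ and
$$\int_{\Omega_\varepsilon}2\varepsilon^2e(v_\varepsilon):e(\varphi)-p_\varepsilon\operatorname{div}\varphi=\int f\cdot\varphi\qquad(\varphi\in V_\varepsilon).\tag{1}$$
Case (O) is the problem of [WP1] after subtracting the boundary pressure $p_b$ from $p_\varepsilon$ and $\nabla p_b$ from $f$. We extend $v_\varepsilon$ and $\nabla v_\varepsilon$ by zero and put
$$g_\varepsilon=-1_{\Omega_\varepsilon}\operatorname{div}b_\varepsilon,\qquad \beta_\varepsilon=\varepsilon^{-1}\|b_\varepsilon\|+\|\nabla b_\varepsilon\|.$$

We always assume that both phases are present and that the pores are locally well connected.

**(A1)** For each $x\in\overline\Omega$, both $\Omega_\varepsilon$ and $\Omega\setminus\Omega_\varepsilon$ have measure at least $\varepsilon^N/M$ in $B(x,M\varepsilon)$.

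**(A2)** For every $R$ there is $M_R\ge R$ such that the following holds for $\varepsilon<1/M_R$ and $x\in\overline\Omega$. If $h\in L^2$ vanishes outside $\Omega_\varepsilon\cap B(x,R\varepsilon)$ and $\int h=0$, then $h=\operatorname{div}\varphi$ for some $\varphi\in V_\varepsilon$ that vanishes outside $B(x,M_R\varepsilon)$ and satisfies $\|\varphi\|_\varepsilon\le M_R\varepsilon\|h\|$. In case (O), the condition $\int h=0$ is dropped when $x\in\partial\Omega$.

Unless otherwise indicated, $c$ and $C$ depend only on $\Omega$ and the constants in the hypotheses, and $\varepsilon$ is small in terms of these. Our estimates are thus uniform in time whenever the hypotheses are.

### The Darcy problem

Let $\mathbb T=\mathbb R^N/\mathbb Z^N$. For a measurable periodic set $Y$, let $|Y|$ be its volume in $\mathbb T$. If $|Y|<1$ and $h\in L^2(\mathbb T)^N$, let $G_Yh$ be the maximiser in
$$\langle G_Yh,h\rangle=\max\Big\{\int_{\mathbb T}2h\cdot w-|\nabla w|^2:\ w\in H^1(\mathbb T)^N,\ \operatorname{div}w=0,\ w=0\text{ a.e. outside }Y\Big\}.\tag{2}$$
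Define matrices by $W_Y\xi=G_Y\xi$ for $\xi\in\mathbb R^N$ and $K_Y=\int_{\mathbb T}W_Y$.

Given periodic sets $Y(x)$, put $W(x,\cdot)=W_{Y(x)}$ and $K(x)=K_{Y(x)}$. For $g\in L^2(\Omega)$, the Darcy problem is
$$p\in X,\qquad F=f-\nabla p,\qquad v=KF,\qquad \int v\cdot\nabla q=-\int gq\quad(q\in X).\tag{3}$$
With $v_0(z,y)=W(z,y)F(z)$, we measure the velocity error by
$$\mathcal D_\varepsilon^2=\varepsilon^{-N}\iint_{\substack{x,z\in\Omega\\|x-z|_\infty<\varepsilon}}\Big(|v_\varepsilon(x)-v_0(z,\tfrac x\varepsilon)|^2+|\varepsilon\nabla v_\varepsilon(x)-\nabla_yv_0(z,\tfrac x\varepsilon)|^2\Big)\,dx\,dz.$$
This is the usual corrector error, averaged in the slow variable so that it makes sense without regularity. It dominates the unfolded $L^2$ error. Hence $\mathcal D_\varepsilon\to0$ implies strong two-scale convergence.

### Hypotheses on the microstructure

A *cell* is a periodic open set $Y$ with Lipschitz boundary and $0<|Y|<1$. A *bracket* is a pair $\mathcal Z=(Z^-,Z^+)$ of cells with $Z^-\subset Z^+$. It *encloses $\Omega_\varepsilon$ on a set $B$* if
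$$\varepsilon Z^-\cap B\subset\Omega_\varepsilon\cap B\subset\varepsilon Z^+.$$

**(L)** The set $Y(x)$ is a cell for a.e. $x$. Every subsequence has a further subsequence along which, for a.e. $x$ and all $R$,
$$\sup\{\operatorname{dist}(y,\partial Y(x)):\ y\in(\varepsilon^{-1}\Omega_\varepsilon\,\triangle\, Y(x))\cap B(x/\varepsilon,R)\}\to0,\qquad \sup\emptyset:=0.$$

**(Q)** For all $x\in\Omega$ and $\varepsilon\le r\le1/M$ there is a bracket that encloses $\Omega_\varepsilon$ on $B(x,r)\cap\{d>M\varepsilon\}$, satisfies $Z^-\subset Y(z)\subset Z^+$ for $z\in\Omega\cap B(x,r)$, and has
$$\|G_{Z^+}-G_{Z^-}\|_{L^2\to L^2}+|Z^+\setminus Z^-|\le Mr.$$

Condition (L) requires no continuity in $x$, no uniform Lipschitz character and no fixed topology. In (Q), the bound follows from Lemma 5 below whenever the cells are uniformly Lipschitz and the interfaces move by $O(r)$, in cell units, across $B(x,r)$. Section 8 verifies the hypotheses in examples. We will see that either condition makes (3) well posed.

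**Theorem 1.** Assume (A1), (A2) and (L). Let $f\in L^2(\Omega)^N$, let $\beta_\varepsilon$ be bounded, and let $g_\varepsilon\rightharpoonup g$ in $L^2(\Omega)$. Then
$$\mathcal D_\varepsilon+\|p_\varepsilon-p\|_{\Omega_\varepsilon}\to0.$$
Suppose instead that $f$ in (1) is replaced by a bounded sequence $f_\varepsilon$ in $L^2$ that converges weakly two-scale to $f+\nabla_y\theta$, with $\theta\in L^2(\Omega;H^1(\mathbb T))$. Then $v_\varepsilon\rightharpoonup v$ in $L^2(\Omega)$ and $\|p_\varepsilon-p\|_{\Omega_\varepsilon}\to0$.

If the walls move with $b_\varepsilon$, the transport theorem reads $g_\varepsilon=-\partial_t1_{\Omega_\varepsilon}-\operatorname{div}(1_{\Omega_\varepsilon}b_\varepsilon)$. With bounds uniform in time, this gives $g=-\partial_t\Theta$, where $\Theta=|Y(t,x)|$.

**Theorem 2.** Assume (A1), (A2) and (Q). Let $f\in H^1(\Omega)^N$, and put $\Lambda=\|f\|_{H^1}+\beta_\varepsilon$ and $\gamma_\varepsilon=\|g_\varepsilon-g\|_{X'}$. Then
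$$\mathcal D_\varepsilon\le C(\sqrt\varepsilon\,\Lambda+\gamma_\varepsilon),\tag{4}$$
$$\|p_\varepsilon-p\|_{\Omega_\varepsilon}+\|v_\varepsilon-v\|_{H^1(\Omega)'}\le C(\varepsilon\Lambda+\gamma_\varepsilon).\tag{5}$$

The data error $\gamma_\varepsilon$ vanishes for walls at rest. It is $O(\varepsilon)$ for the moving walls of Sections 8.2 and 8.5.

**Theorem 3.** Let $Y$ be the complement of a periodic array of closed balls, one inside each open unit cube. In case (O), take $\Omega_\varepsilon=\Omega\cap\varepsilon Y$, $b_\varepsilon=0$, $g=0$ and $f=\mathbf e_1$. Then $\|p_\varepsilon-p\|_{\Omega_\varepsilon}\ge c\varepsilon$. For a suitable cube $\Omega$ and sequence $\varepsilon\to0$, also
$$C\mathcal D_\varepsilon\ge\|v_\varepsilon-W_Y(\cdot/\varepsilon)\mathbf e_1\|_\Omega\ge c\sqrt\varepsilon .$$

## 3. Preliminaries

### A transversal flow

Let $D$ be $\Omega$ or a cell. Patch together the outward vertical directions of its Lipschitz charts by a smooth partition of unity, periodic if $D$ is a cell. In each chart the signed distance to $\partial D$ increases at a definite rate in the vertical direction. The same therefore holds along the patched field near $\partial D$. After rescaling time, its flow $\Phi_s$ satisfies, for small $s>0$,
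$$\Phi_{-s}(D)\subset\{x\in D:\operatorname{dist}(x,\partial D)>s\},\qquad \Phi_s(D)\supset\{\operatorname{dist}(\cdot,D)\le s\}.\tag{6}$$
Moreover, $\Phi_s=\mathrm{id}+O(s)$ in $C^2$. Integration along trajectories gives $\|w\circ\Phi_s-w\|\le C|s|\|\nabla w\|$ when they stay in the domain of $w$. These constants depend only on the Lipschitz character of $D$.

The *Piola transform* of a field $w$ by a diffeomorphism $\Phi$ is $\det(\nabla\Phi)(\nabla\Phi)^{-1}w\circ\Phi$. Its divergence is $\det(\nabla\Phi)(\operatorname{div}w)\circ\Phi$.

### Stability

For $q\in L^2(\Omega_\varepsilon)$ put $\|q\|_*=\sup\{\int q\operatorname{div}\varphi:\varphi\in V_\varepsilon,\ \|\varphi\|_\varepsilon\le1\}$.

**Lemma 4.**

(a) $\|\varphi\|_\varepsilon\le C\varepsilon\|e(\varphi)\|$ for all $\varphi\in V_\varepsilon$.

(b) Each $q\in L^2(\Omega_\varepsilon)$ can be written as $q=q_1+\varepsilon q_2$ on $\Omega_\varepsilon$, with $q_1\in X$ and $\|\nabla q_1\|+\|q_2\|\le C\|q\|_*$. In particular, $\|q\|\le C\|q\|_*$.

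*Proof.* (a) Put $s=M\varepsilon$. By (A1) and Poincaré's inequality on balls, $\|\varphi\|_{\{d>s\}}\le C\varepsilon\|\nabla\varphi\|$. Comparing $\varphi$ with $\varphi\circ\Phi_{-s}$ gives $\|\varphi\|\le C\varepsilon\|\nabla\varphi\|$. Insert this in Korn's inequality $\|\nabla\varphi\|\le C(\|e(\varphi)\|+\|\varphi\|)$ on $\Omega$ and absorb the last term.

(b) Take a maximal $\varepsilon$-separated set $\{x_j\}\subset\overline\Omega$. Let $\chi_j$ be a partition of unity on $\overline\Omega$, supported in the balls $B(x_j,2\varepsilon)$, with $|\nabla\chi_j|\le C/\varepsilon$. Let $c_j$ be the mean of $q$ on $B_j=\Omega_\varepsilon\cap B(x_j,(M+4)\varepsilon)$. In case (O), put $c_j=0$ instead if $d(x_j)\le2\varepsilon$.

Apply (A2) to $h_j=(q-c_j)1_{B_j}$, using a nearest boundary point as centre in the exceptional case. The resulting fields $\varphi_j$ have bounded overlap, so
$$\sum\|h_j\|^2=\int q\operatorname{div}\sum\varphi_j\le C\varepsilon\|q\|_*\Big(\sum\|h_j\|^2\Big)^{1/2}.$$
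If the supports of $\chi_i$ and $\chi_j$ meet, (A1) gives $\varepsilon^N|c_i-c_j|^2\le C(\|h_i\|^2+\|h_j\|^2)$. Hence $q_1=\sum c_j\chi_j$ has the required properties. ∎

Put $a_\varepsilon(u,\varphi)=2\varepsilon^2\int_{\Omega_\varepsilon} e(u):e(\varphi)$ and
$$\mathcal A((u,\pi),(\varphi,q))=a_\varepsilon(u,\varphi)-\int\pi\operatorname{div}\varphi-\int q\operatorname{div}u.$$
Give $V_\varepsilon\times L^2(\Omega_\varepsilon)$ the norm $\|\varphi\|_\varepsilon+\|q\|_*$. The space is complete and $a_\varepsilon$ is uniformly coercive by Lemma 4. The divergence pairing has norm and inf-sup constant $1$. By Brezzi's theorem [BBF, Theorem 4.2.3], $\mathcal A$ defines an isomorphism onto the dual, with uniform bounds in both directions. In particular, (1) is uniquely solvable.

The functional $a_\varepsilon(b_\varepsilon,\cdot)$ has norm at most $C\varepsilon\beta_\varepsilon$. Up to an error $C\varepsilon\beta_\varepsilon$ in all our estimates, we may therefore replace $(v_\varepsilon,p_\varepsilon)$ by the solution $\zeta_\varepsilon=(u_\varepsilon,p_\varepsilon)$ of
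$$\mathcal A(\zeta_\varepsilon,(\varphi,q))=\mathcal L(\varphi,q):=\int f\cdot\varphi-\int g_\varepsilon q.\tag{7}$$
In Sections 4–7 we study (7) for an arbitrary $g_\varepsilon\in L^2(\Omega)$ vanishing outside $\Omega_\varepsilon$.

For a second set of data, marked by primes, (7) and (3) give
$$\int f'\cdot u_\varepsilon-\int g'_\varepsilon p_\varepsilon=\mathcal A(\zeta_\varepsilon,\zeta'_\varepsilon),\qquad \int f'\cdot v-\int g'p=\int Kf\cdot f'-K\nabla p\cdot\nabla p'.\tag{8}$$
Both expressions are symmetric in the two sets of data.

### Brackets

If $Y\subset Z$, then $G_Yh$ is the orthogonal projection of $G_Zh$ for the Dirichlet inner product. Thus
$$\|\nabla(G_Z-G_Y)h\|^2=\langle(G_Z-G_Y)h,h\rangle,\qquad G_Y\le G_Z.\tag{9}$$
Define the *width* $\delta(\mathcal Z)$ of a bracket by
$$\delta(\mathcal Z)^2=\operatorname{tr}(K_{Z^+}-K_{Z^-})+|Z^+\setminus Z^-|.$$

**Lemma 5.** Let $Y$ be a cell and $Z^\pm=\Phi_{\pm s}(Y)$. For small $s>0$,
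$$\|G_{Z^+}-G_{Z^-}\|+|Z^+\setminus Z^-|\le C_Ys.$$
The constant and the range of $s$ depend only on the Lipschitz character of $Y$.

*Proof.* The Piola transform by $\Phi_{\mp s}$ is a bijection between the competitors in (2) for $Y$ and for $Z^\pm$. It changes $w$ by $O(s)\|w\|_{H^1}$ in $L^2$, and it changes $\|\nabla w\|^2$ by $O(s)\|w\|_{H^1}^2$. The maximisers are bounded in $H^1$ by $C_Y\|h\|$. Hence the quadratic forms of these self-adjoint operators differ by at most $C_Ys\|h\|^2$. The volume bound follows from $\det\nabla\Phi_s=1+O(s)$. ∎

For every cell $Y$, fix a periodic pressure $\pi_Y$, square integrable on a period of $Y$, such that
$$-\operatorname{div}\big(2e(W_Y\xi)\big)+\nabla(\pi_Y\cdot\xi)=\xi\quad\text{in }Y.\tag{10}$$
Since $Y$ is Lipschitz, (10) can be tested with compactly supported $H^1$ fields vanishing a.e. outside $Y$.

Fix $R=M+2\sqrt N$ and $L=M_R$. For $k\in\mathbb Z^N$ put $P_k=(\varepsilon^{-1}\Omega_\varepsilon-k)\cap B_R$. A bracket *fits at $k$* if $d(\varepsilon k)>L\varepsilon$ and it encloses $\Omega_\varepsilon$ on $B(\varepsilon k,L\varepsilon)$. In that case let $m_k(\mathcal Z)$ be the mean of $\pi_{Z^+}$ on $P_k$, and put $\pi_{\mathcal Z,k}=\pi_{Z^+}-m_k(\mathcal Z)$.

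**Lemma 6.** There is $\delta_0>0$ such that the following holds for brackets $\mathcal Y,\mathcal Z$ of width at most $\delta_0$ that fit at $k$.

(a) $\|W_{Z^\pm}\|_{H^1}+\|\pi_{\mathcal Z,k}\|_{P_k}\le C$ and $K_{Z^+}\ge cI$.

(b) $\|W_A-W_{Z^\pm}\|_{H^1}\le C\delta(\mathcal Z)$ for every measurable periodic $A$ with $Z^-\subset A\subset Z^+$.

(c) $\|W_{Y^\pm}-W_{Z^\pm}\|_{H^1}+\|\pi_{\mathcal Y,k}-\pi_{\mathcal Z,k}\|_{P_k}\le C(\delta(\mathcal Y)+\delta(\mathcal Z))$.

(d) If $\mathcal Z$ also fits at $l$, then $|m_k(\mathcal Z)-m_l(\mathcal Z)|\le C\delta(\mathcal Z)$.

The constants do not depend on the Lipschitz character of the brackets.

*Proof.* By (A1), $|Z^+|\ge2c$ and $|Z^-|\le1-2c$. Choosing $\delta_0^2\le c$ gives $c\le|Z^\pm|\le1-c$. Poincaré's inequality is then uniform. This bounds $W_{Z^\pm}$, and together with (9) it proves (b).

Suppose that $\int q\operatorname{div}\varphi=\int H:\nabla\varphi$ for all $H^1$ fields vanishing outside $(\varepsilon^{-1}\Omega_\varepsilon-k)\cap B_L$. Let $\bar q$ be the mean of $q$ on $P_k$. Applying the rescaled (A2) to $(q-\bar q)1_{P_k}$ gives
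$$\|q-\bar q\|_{P_k}\le C\|H\|_{B_L}.\tag{11}$$
By (10), this applies to $q=\pi_{Z^+}\cdot\xi-\xi\cdot y$, and yields $\|q-\bar q\|_{P_k}^2\le CK_{Z^+}\xi\cdot\xi$. This bounds the pressure. Also $q(y+\mathbf e_i)-q(y)=-\xi_i$ for $y\in Z^-\cap(0,1)^N$, and both points lie in $P_k$. Hence $|\xi|^2\le CK_{Z^+}\xi\cdot\xi$, which proves (a).

The periodic extension of $P_k\cap[0,1)^N$ lies in both brackets, so (b) gives the velocity bound in (c). The pressure bound follows from (11) with $q=(\pi_{Y^+}-\pi_{Z^+})\cdot\xi$.

For (d), note that $|P_k\cap P_l|\ge c$ and $|P_k\triangle P_l|\le C\delta(\mathcal Z)^2$. By (a),
$$\Big|\int_{P_k\cap P_l}\pi_{\mathcal Z,k}\Big|=\Big|\int_{P_k\setminus P_l}\pi_{\mathcal Z,k}\Big|\le C\delta(\mathcal Z).$$
The same holds with $k$ and $l$ exchanged. Subtracting proves (d). ∎

## 4. The basic error estimate

Write $l\sim k$ if $|l-k|_\infty\le1$. Put
$$\square_k=\varepsilon\big(k+[-\tfrac12,\tfrac12)^N\big),\qquad \square_k^*=\varepsilon\big(k+(-2,2)^N\big).$$

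### Choice of brackets

We select a set of *good* indices $k$. Each carries a bracket $\mathcal Y_k$ of width $\delta_k\le\delta_0$ that fits at all $l\sim k$.

- Under (L), call $k$ good if such a bracket exists, and choose one whose width is within $\varepsilon$ of the infimum.
- Under (Q), put $C_1=L+M+\sqrt N$. Call $k$ good if $d(\varepsilon k)>C_1\varepsilon$, and take the bracket of (Q) for $x=\varepsilon k$ and $r=C_1\varepsilon$.

For good $k$ set
$$W_k=W_{Y_k^-},\qquad K_k=K_{Y_k^-},\qquad \pi_k=\pi_{\mathcal Y_k,k},\qquad \Sigma_k\xi=2e(W_{Y_k^+}\xi)-(\pi_k\cdot\xi)I.$$
Thus the velocity comes from the inner cell and the stress from the outer cell. For all other $k$, set these four objects to zero and put $\delta_k=1$. Define
$$\eta(x)=\delta_k+\|W(x,\cdot)-W_k\|_{H^1(\mathbb T)}\qquad(x\in\Omega\cap\square_k).$$

Under (Q), Lemma 6(b) gives $\eta\le C\sqrt\varepsilon$ on good cubes.

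Under (L), pass to a subsequence as in (L), and fix a typical $x$ and a small $s$. By (6), the bracket $\Phi_{\pm s}(Y(x))$ eventually fits at all neighbours of the index $k$ with $x\in\square_k$. Lemmas 5 and 6 give $\limsup\eta(x)\le C_x\sqrt s$. Hence $\eta\to0$ a.e.

In both cases $x\mapsto W(x,\cdot)$ is an a.e. limit of step functions with values in $H^1(\mathbb T)$. It is therefore measurable. Lemma 6(a) now gives $\|W(x,\cdot)\|_{H^1}\le C$, $cI\le K\le CI$ and $\eta\le C$. In particular, (3) is well posed.

### The approximate solution

Extend $F$ by zero, let $F_k$ be its mean on $\square_k$, and put
$$E^2=\|\eta F\|_\Omega^2+\sum_k\|F-F_k\|_{\square_k^*}^2.$$
Let $\phi(y)=\prod_i(1-|y_i|)_+$ and $\phi_k(x)=\phi(x/\varepsilon-k)$. For periodic $h$ write $h^\varepsilon(x)=h(x/\varepsilon)$. Then
$$\sum_k\phi_k=1,\qquad \int\phi_kh^\varepsilon=\varepsilon^N\int_{\mathbb T}h.\tag{12}$$
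With $w_k=W_kF_k$ and $s_k=\Sigma_kF_k$, define
$$U=\sum\phi_kw_k^\varepsilon,\qquad T=\varepsilon\sum w_k^\varepsilon\otimes\nabla\phi_k,\qquad \Pi=\sum\phi_k\pi_k^\varepsilon\cdot F_k,\qquad S=\sum\phi_ks_k^\varepsilon.$$
The field $U$ belongs to $V_\varepsilon$ and has compact support in $\Omega$. The field $T$ vanishes outside $\Omega_\varepsilon$, and $\varepsilon\operatorname{div}U=\operatorname{tr}T$. We use $\Pi$ and $S$ only on $\Omega_\varepsilon$, where their norms are at most $C\|F\|$.

**Proposition 7.** We have
$$\|u_\varepsilon-U\|_\varepsilon+\|p_\varepsilon-p-\varepsilon\Pi\|_*+\mathcal D_\varepsilon\le C(E+\varepsilon\|g_\varepsilon\|+\gamma_\varepsilon).$$

*Proof.* **Neighbouring cells.** For $l\sim k$, Lemma 6 gives
$$\|W_k-W_l\|_{H^1}+\|\Sigma_k-\Sigma_l\|_{P_k}\le C(\delta_k+\delta_l).$$
If one index is not good, this follows from parts (a) and (d). Since $\varepsilon^N|F_k-F_l|^2\le\|F-F_k\|^2_{\square_k^*}$, we obtain
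$$\varepsilon^N\sum_k\sum_{l\sim k}\big(\|w_k-w_l\|_{H^1}^2+\|s_k-s_l\|_{P_k}^2\big)\le CE^2.\tag{13}$$
On $\square_k$, any periodic functions $h_l$ satisfy
$$\sum_lh_l^\varepsilon\nabla\phi_l=\sum_{l\sim k}(h_l-h_k)^\varepsilon\nabla\phi_l.\tag{14}$$
Put $\bar e=\sum\phi_ke(w_k)^\varepsilon$, so that $\varepsilon e(U)=\bar e+\operatorname{sym}T$. From (13), (14) and Lemma 6(b),
$$\|T\|+\Big\|\varepsilon\sum s_k^\varepsilon\nabla\phi_k\Big\|_{\Omega_\varepsilon}+\|2\bar e-\Pi I-S\|_{\Omega_\varepsilon}\le CE.\tag{15}$$

**Momentum equation.** Let $\varphi\in V_\varepsilon$. For good $k$, test (10) on $Y_k^+$ with the rescaling of $\phi_k\varphi$. This gives $\varepsilon\int s_k^\varepsilon:\nabla(\phi_k\varphi)=\int\phi_kF_k\cdot\varphi$. Sum over $k$, and use (15) and $\|F-\sum_{k\text{ good}}\phi_kF_k\|\le CE$. We get
$$\varepsilon\int S:\nabla\varphi=\int F\cdot\varphi+O(E)\|\varphi\|.$$
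In both (O) and (W), $-\int p\operatorname{div}\varphi=\int\nabla p\cdot\varphi$. Using (15) again,
$$a_\varepsilon(U,\varphi)-\int(p+\varepsilon\Pi)\operatorname{div}\varphi-\int f\cdot\varphi=O(E)\|\varphi\|_\varepsilon.\tag{16}$$

**Mass equation.** Let $\Delta^{-1}$ be the periodic inverse Laplacian, applied after subtracting the mean. Define skew-symmetric matrices
$$(\sigma_k)_{ij}=\partial_j\Delta^{-1}w_k^i-\partial_i\Delta^{-1}w_k^j.$$
Then $\operatorname{div}\sigma_k=w_k-K_kF_k$ and $\|\sigma_k-\sigma_l\|\le C\|w_k-w_l\|$. Therefore
$$U-KF=\varepsilon\operatorname{div}\Big(\sum\phi_k\sigma_k^\varepsilon\Big)-\varepsilon\sum\sigma_k^\varepsilon\nabla\phi_k+\Big(\sum\phi_kK_kF_k-KF\Big).$$
The first term is solenoidal and compactly supported in $\Omega$. The other two are $O(E)$ in $L^2$, by (13), (14) and $|K-K_k|\le\eta$ on $\square_k$.

Write $q=q_1+\varepsilon q_2$ as in Lemma 4. By (3),
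$$\int q(\operatorname{div}U-g_\varepsilon)=-\int(U-KF)\cdot\nabla q_1+\int(g-g_\varepsilon)q_1+\int q_2(\operatorname{tr}T-\varepsilon g_\varepsilon).$$
The right side is bounded by $C(E+\gamma_\varepsilon+\varepsilon\|g_\varepsilon\|)\|q\|_*$. Together with (16) and the stability of $\mathcal A$, this bounds the first two terms in the proposition.

**The error $\mathcal D_\varepsilon$.** If $z\in\square_k$ and $|x-z|_\infty<\varepsilon$, then $x\in\square_k^*$. Write
$$u_\varepsilon-v_0(z,\cdot)^\varepsilon=(u_\varepsilon-U)+\sum_l\phi_l(w_l-w_k)^\varepsilon+(w_k-v_0(z,\cdot))^\varepsilon.$$
The first term has just been estimated. Only $|l-k|_\infty\le2$ occurs in the second, so it contributes $O(E)$ by (13). The third contributes $O(E)$ because
$$\|w_k-v_0(z,\cdot)\|_{H^1}\le C|F(z)-F_k|+\eta(z)|F(z)|.\qquad∎$$

## 5. Proof of Theorem 1

It suffices to argue along the subsequences in (L). Dominated convergence and continuity of translations in $L^2$ give $E\to0$. Compactness of $L^2\subset X'$ gives $\gamma_\varepsilon\to0$. Proposition 7 and Lemma 4(b) prove the first assertion, for (7) with any weakly convergent sources.

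Now let the forces $f_\varepsilon$ converge only weakly two-scale. Apply the first assertion to auxiliary data $f'\in L^2$ and $g'_\varepsilon\rightharpoonup g'$. Since $W(x,\cdot)F'(x)$ is solenoidal, it is orthogonal to $\nabla_y\theta$. Hence (8) gives
$$\int f'\cdot u_\varepsilon-\int g'_\varepsilon p_\varepsilon=\int f_\varepsilon\cdot u'_\varepsilon-\int g_\varepsilon p'_\varepsilon\ \longrightarrow\ \int f\cdot v'-\int gp'=\int f'\cdot v-\int g'p.$$
Taking $g'_\varepsilon=0$ gives $u_\varepsilon\rightharpoonup v$.

Next take $f'=0$ and $g'_\varepsilon=1_{\Omega_\varepsilon}(p_\varepsilon-p)$, choosing the additive constant in case (W) so that the mean is zero. This sequence is bounded by stability. Along any weakly convergent subsequence, the display gives $\|p_\varepsilon-p\|^2_{\Omega_\varepsilon}\to0$. ∎

## 6. The Darcy solution in a Lipschitz domain

Assume (Q). By (9), and since $\varepsilon$ is arbitrarily small, $K$ is Lipschitz on $\Omega$. In this section let $\|f\|_{H^1}+\|g\|\le1$.

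**Lemma 8.** For $r>0$ and $|h|\le r/4$,
$$\|F\|_{\{d<r\}}\le Cr^{1/2},\qquad \|\nabla F\|_{\{d>r\}}\le Cr^{-1/2},\tag{17}$$
$$\|\nabla F(\cdot+h)-\nabla F\|_{\{d>r\}}\le C(1+|h|r^{-3/2}).\tag{18}$$

*Proof.* Since $\|F\|\le C$, the first bound needs proof only for small $r$. We use the flow (6) for $\Omega$.

In case (O), $p$ minimises
$$J(q)=\int\tfrac12K\nabla q\cdot\nabla q-(g-\operatorname{div}(Kf))q$$
over $H_0^1(\Omega)$. Extend $p$ by zero. The competitor $p\circ\Phi_r$ vanishes on $\{d<r\}$. A change of variables and $\|p\circ\Phi_r-p\|\le Cr$ give
$$c\|\nabla(p\circ\Phi_r-p)\|^2\le J(p\circ\Phi_r)-J(p)\le Cr.$$
Also $\|f\|^2_{\Omega\cap\{d<r\}}\le Cr$ by the trace inequality. The first bound follows.

In case (W), extend $v=KF$ by zero and let $v_r$ be its Piola transform by $\Phi_r$. It vanishes on $\{d<r\}$. Changing variables gives
$$\int K^{-1}v_r\cdot v_r=\int F\cdot v+O(r),\qquad \int v_r\cdot f=\int v\cdot f+O(r),$$
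$$\int v_r\cdot\nabla p=\int v\cdot\nabla(p\circ\Phi_{-r})=-\int g\,p\circ\Phi_{-r}=\int v\cdot\nabla p+O(r).$$
Expanding the square yields $\int K^{-1}(v_r-v)\cdot(v_r-v)\le Cr$, which again proves the first bound.

Interior regularity gives $p\in H^2_{\rm loc}$, and the equation gives $\|K:\nabla^2p\|\le C$. Summing the interior $H^2$ estimate over Whitney balls gives, for $w\in H^2_{\rm loc}$,
$$\|\nabla^2w\|^2_{\{d>r\}}\le C\int_{\{d>r/2\}}|K:\nabla^2w|^2+d^{-2}|\nabla w|^2.$$
For $w=p$, dyadic summation bounds the right side by $C/r$. This completes (17).

For $w=p(\cdot+h)-p$, we have $\|K:\nabla^2w\|\le C(1+|h|r^{-1/2})$ and $\|\nabla w\|\le C|h|r^{-1/2}$ on $\{d>r/2\}$. This proves (18). ∎

By (17), each shell $\{r<d<2r\}$ contributes $O(1)$ to $\int|F||\nabla F|$. Summing these bounds would lose a factor $|\log\varepsilon|$. The next lemma avoids that loss. Put $\mathcal I=\{k:d(\varepsilon k)>20C_1\varepsilon\}$.

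**Lemma 9 (cancellation).** For $k\in\mathcal I$, let $\lambda_k:L^2((-2,2)^N)^N\to\mathbb R^N$ be linear maps that vanish on constants and satisfy
$$\|\lambda_k\|\le C,\qquad \|\lambda_k-\lambda_l\|\le C(\varepsilon|k-l|)^{1/2}.$$
Then
$$\Big|\sum_{k\in\mathcal I}\varepsilon^NF_k\cdot\lambda_k\big(F(\varepsilon k+\varepsilon\,\cdot)\big)\Big|\le C\varepsilon.$$

*Proof.* For a matrix $A$ put $\mu_k(A)=\lambda_k(y\mapsto Ay)$. Let $A_k$ be the mean of $\nabla F$ on $\square_k$. By Poincaré's inequality, replacing the $k$-th summand by $\varepsilon^{N+1}F_k\cdot\mu_k(A_k)$ costs at most
$$C\varepsilon\|F\|_{\square_k}\|\nabla F-A_k\|_{\square_k^*}.$$
By Jensen's inequality,
$$\|\nabla F-A_k\|^2_{\square_k^*}\le\varepsilon^{-N}\int_{|h|_\infty<3\varepsilon}\|\nabla F(\cdot+h)-\nabla F\|^2_{\square_k}\,dh.$$
By Lemma 8, the indices with $r\le d(\varepsilon k)<2r$ therefore cost at most $C\varepsilon(r^{1/2}+\varepsilon/r)$. The dyadic sum is $O(\varepsilon)$.

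Next, $\varepsilon^{N+1}F_k\cdot\mu_k(A_k)=\varepsilon\int_{\square_k}F_k\cdot\mu_k(\nabla F)$. Replacing $F_k$ by $F$ costs in total at most $C\varepsilon^2\|\nabla F\|^2_{\{d>\varepsilon\}}\le C\varepsilon$. With $\mu=\sum_{k\in\mathcal I}1_{\square_k}\mu_k$, it remains to prove
$$\Big|\int F\cdot\mu(\nabla F)\Big|\le C.\tag{19}$$

Extend $\varepsilon k\mapsto\mu_k$ to a bounded $C^{0,1/2}$ function on $\mathbb R^N$. Interpolate its values at the centres of the Whitney cubes of $\Omega$ by a Whitney partition of unity. This gives a bounded $\tilde\mu$ with $|\nabla\tilde\mu|\le Cd^{-1/2}$, and with $|\tilde\mu-\mu_k|\le Cd^{1/2}$ on $\square_k$ for $k\in\mathcal I$.

Let $\chi=\min\{1,(d/\varepsilon-1)_+\}$. Then
$$|\mu-\chi\tilde\mu|\le Cd^{1/2}+C1_{\{\varepsilon<d<C\varepsilon\}},\qquad |\nabla(\chi\tilde\mu)|\le Cd^{-1/2}+C\varepsilon^{-1}1_{\{d<2\varepsilon\}}.$$
By (17) and dyadic summation,
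$$\int_\Omega|\mu-\chi\tilde\mu||F||\nabla F|+\int_\Omega|\nabla(\chi\tilde\mu)||F|^2\le C.\tag{20}$$

Since $F-f$ is a gradient, $\partial_iF^j-\partial_jF^i=\partial_if^j-\partial_jf^i$. The product rule therefore gives, for all $i,j,m$,
$$2F^j\partial_mF^i=\partial_m(F^iF^j)+\partial_i(F^jF^m)-\partial_j(F^iF^m)+O(|F||\nabla f|).$$
In (19), replace $\mu$ by the compactly supported $\chi\tilde\mu$, use this identity, and integrate by parts. All resulting terms are bounded by (20) and by $\|F\|\|\nabla f\|\le C$. ∎

## 7. Proof of Theorem 2

Replacing $g$ by $g_\varepsilon$ in (3) changes $\nabla p$ by $O(\gamma_\varepsilon)$ in $L^2$. We may thus assume $g=g_\varepsilon$. By linearity we may also assume $\|f\|_{H^1}+\|g\|\le1$.

**Step 1: the energy norm.** By Poincaré's inequality and (17),
$$E^2\le C\varepsilon\|F\|^2+C\|F\|^2_{\{d<C\varepsilon\}}+C\varepsilon^2\|\nabla F\|^2_{\{d>\varepsilon\}}\le C\varepsilon.$$
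Proposition 7 proves (4).

**Step 2: reduction to the energy.** We claim that
$$\mathcal L(\zeta_\varepsilon)=\int KF\cdot F-2\int gp+O(\varepsilon).\tag{21}$$
By (3), the main term equals $\int f\cdot v-\int gp$. Consider the bilinear form
$$\mathcal B((f,g),(f',g'))=\int f'\cdot(u_\varepsilon-v)-\int g'(p_\varepsilon-p)$$
on $H^1(\Omega)^N\times L^2(\Omega_\varepsilon)$, with mean-zero sources in case (W). It is symmetric by (8), and (21) bounds its quadratic form by $C\varepsilon$. Polarisation gives $\|\mathcal B\|\le C\varepsilon$, which is (5). It remains to prove (21).

**Step 3: expansion of the energy.** Put $\zeta=(U,p+\varepsilon\Pi)$. By symmetry of $\mathcal A$,
$$\mathcal L(\zeta_\varepsilon)=2\mathcal L(\zeta)-\mathcal A(\zeta,\zeta)+\mathcal A(\zeta-\zeta_\varepsilon,\zeta-\zeta_\varepsilon).$$
The last term is $O(\varepsilon)$ by Proposition 7 and Step 1. Also $\varepsilon\int g\Pi=O(\varepsilon)$. Hence
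$$\mathcal L(\zeta_\varepsilon)=2\int F\cdot U-a_\varepsilon(U,U)+2\int\Pi\operatorname{tr}T-2\int gp+O(\varepsilon).$$

Put $\kappa=\varepsilon^N\sum K_kF_k\cdot F_k$. Since $w_k$ is periodic and solenoidal, $2\|e(w_k)\|_{\mathbb T}^2=\|\nabla w_k\|_{\mathbb T}^2=K_kF_k\cdot F_k$. Moreover,
$$|\bar e|^2=\sum_k\phi_k|e(w_k)^\varepsilon|^2-\tfrac12\sum_{k,l}\phi_k\phi_l|e(w_k-w_l)^\varepsilon|^2.$$
So (12) and (13) give $2\|\bar e\|^2=\kappa+O(\varepsilon)$. By (15),
$$a_\varepsilon(U,U)-2\int\Pi\operatorname{tr}T=\kappa+2\int(2\bar e-\Pi I):T+O(\varepsilon)=\kappa+2\int S:T+O(\varepsilon).$$
By (12), $\int F\cdot U=\kappa+\sum\int\phi_k(F-F_k)\cdot w_k^\varepsilon$. Altogether,
$$\mathcal L(\zeta_\varepsilon)=\kappa-2\int gp+2\sum_kr_k+O(\varepsilon),\qquad r_k=\int_{\Omega_\varepsilon}\phi_k\big[(F-F_k)\cdot w_k^\varepsilon-s_k^\varepsilon:T\big].$$

On good cubes, $|K-K_k|\le C\varepsilon$ by (Q) and (9). Also $F-F_k$ has mean zero on $\square_k$, and the other cubes contribute $O(\varepsilon)$ by (17). Thus
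$$\kappa=\int KF\cdot F+O(\varepsilon+E^2)=\int KF\cdot F+O(\varepsilon).$$
We are left to show that $\sum r_k=O(\varepsilon)$.

**Step 4: the first-order terms.** We have $|r_k|\le C\|F\|^2_{\square_k^*}$, so the indices outside $\mathcal I$ contribute $O(\varepsilon)$ by (17).

Let $k\in\mathcal I$ and $l\sim k$. Then $l$ is good and $Y_l^-\subset Y(\varepsilon k)\subset Y_l^+$. By (9),
$$0\le G_{Y(\varepsilon k)}-G_{Y_l^-}\le G_{Y_l^+}-G_{Y_l^-}.$$
So (Q) gives $\|W_l-W_k\|_{L^2(\mathbb T)}\le C\varepsilon$. Replacing each $W_l$ by $W_k$ in the factor $T$ of $r_k$ therefore costs at most $C\varepsilon\|F\|^2_{\square_k^*}$. These errors sum to $O(\varepsilon)$.

After this replacement, $r_k$ becomes $\varepsilon^NF_k\cdot\lambda_k(F(\varepsilon k+\varepsilon\,\cdot))$, where
$$\xi\cdot\lambda_k(H)=\int\phi(y)\Big[(H-H_0)\cdot W_k\xi-\Sigma_k\xi:\sum_{m\sim0}(W_kH_m)\otimes\nabla\phi(y-m)\Big]dy.$$
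Here $H_m$ is the mean of $H$ on the unit cube centred at $m$, and the integrand is zero outside $Y_k^-$. The maps $\lambda_k$ are uniformly bounded by Lemma 6(a). They vanish on constants because $\sum_m\nabla\phi(y-m)=0$.

It remains to check the Hölder condition of Lemma 9. Let $k\ne l$ be in $\mathcal I$ and put $r=\varepsilon(|k-l|+L)$. We may assume $r$ is small. The bracket $\mathcal Z$ given by (Q) for $(\varepsilon k,r)$ has width $O(\sqrt r)$ and fits at both $k$ and $l$.

In the formula for $\lambda_k$, first replace $W_k$ by $W_{Z^-}$. Then replace $\Sigma_k\xi$ by $2e(W_{Z^+}\xi)-(\pi_{\mathcal Z,k}\cdot\xi)I$. All integrands vanish outside $P_k$, so Lemma 6(c) shows that $\lambda_k$ changes by $O(\sqrt r)$ in norm. Do the same at $l$. The two resulting maps differ only through $m_k(\mathcal Z)-m_l(\mathcal Z)$, which is $O(\sqrt r)$ by Lemma 6(d).

Hence $\|\lambda_k-\lambda_l\|\le C(\varepsilon|k-l|)^{1/2}$. Lemma 9 gives $\sum r_k=O(\varepsilon)$, which proves (21) and the theorem. ∎

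## 8. Geometries covered

We use Bogovskiĭ's theorem in the form of [ADM]. On a bounded John domain, each mean-zero $h\in L^2$ equals $\operatorname{div}\varphi$ for some $\varphi\in H_0^1$ with $\|\nabla\varphi\|\le C\|h\|$. The constant depends only on the dimension and the John constant. Bounded Lipschitz domains are John domains.

**Lemma 10.** Let $P\subset\mathbb R^N$ be open, possibly depending on $\varepsilon$. Suppose that:

- its intersections with the open unit lattice cubes are uniformly John, with volumes in $[c,1-c]$;
- each face between two cubes contains the centre of a ball of radius $c$ lying in $P$ and in the union of the two closed cubes.

Then $\Omega_\varepsilon=\Omega\cap\varepsilon P$ satisfies (A1) and (A2) in case (O).

*Proof.* Every ball $B(x,C\varepsilon)$ with $x\in\overline\Omega$ contains a lattice cube inside $\Omega$. This gives (A1).

For (A2), rescale to $\varepsilon=1$. Each face ball supports a smooth field with unit flux through the face. Take a box of $C(R)$ cubes containing $B(x,R)$. Subtract divergences of these fields from $h$ to move all its mass into one cube. Either that mass is zero, or $x\in\partial\Omega$ and we choose this cube outside $\Omega$. Apply Bogovskiĭ's theorem in each cube of mass zero, and restrict to $\Omega$. ∎

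### 8.1 The setting of Wiedemann and Peter

In [WP1], $\Omega_\varepsilon(t)=\psi_\varepsilon(t,\Omega\cap\varepsilon Y_0)$. The set $Y_0$ is a connected $C^1$ cell, and $Y_0\cap(0,1)^N$ is a connected Lipschitz set. The diffeomorphisms $\psi_\varepsilon$ of $\overline\Omega$ satisfy
$$\varepsilon^{-1}|\psi_\varepsilon-\mathrm{id}|+|\nabla\psi_\varepsilon|+\varepsilon|\nabla^2\psi_\varepsilon|\le C,\qquad \det\nabla\psi_\varepsilon\ge c.$$
Being open, periodic and connected, $Y_0$ crosses every face, so Lemma 10 applies to it. A change of variables and the Piola transform carry (A1) and (A2) over to $\Omega_\varepsilon(t)$.

They also assume that $\varepsilon^{-1}(\psi_\varepsilon-\mathrm{id})$ converges strongly two-scale to $\check\psi$, where $\psi_0=y+\check\psi(t,x,y)$ is a diffeomorphism in $y$. By unfolding and continuity of translations in $x$,
$$\varepsilon^{-1}(\psi_\varepsilon-\mathrm{id})(\varepsilon\lfloor x/\varepsilon\rfloor+\varepsilon y)\to\check\psi(t,x,y)\quad\text{in }L^2_{\rm loc}(\Omega\times\mathbb R^N).$$
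These functions are uniformly Lipschitz in $y$. Along a subsequence, the convergence is therefore locally uniform in $y$ for a.e. $x$. This gives (L) with $Y(t,x)=\psi_0(t,x,Y_0)$.

Their data satisfy the second part of Theorem 1 with $g=-\int_{Y(t,x)}\operatorname{div}_yv_\Gamma\,dy$, where $v_\Gamma$ is the two-scale limit of $b_\varepsilon/\varepsilon$. So Theorem 1 contains their Darcy theorem.

A union of cuboids need not be Lipschitz, but this causes no difficulty. In case (O), the proof of Theorem 1 uses the regularity of $\Omega$ only through Lemma 4(a) and $|\Omega\cap B(x,\varepsilon)|\ge c\varepsilon^N$. Both hold box by box, and the proof of Lemma 10 is unchanged.

### 8.2 Smooth deformations

In the setting of Section 8.1, suppose that $\psi_\varepsilon=x+\varepsilon\check\psi(t,x,x/\varepsilon)$ with $\check\psi$ smooth. This is the model example of [WP1]. The cells are uniformly Lipschitz. On $B(x,r)$ with $r\ge\varepsilon$, the rescaled pore space and the sets $Y(t,z)$ differ from $Y(t,x)$ only within distance $Cr$ of $\partial Y(t,x)$. Lemma 5 and (6) give (Q).

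Take $b_\varepsilon=\partial_t\psi_\varepsilon\circ\psi_\varepsilon^{-1}$, so that $\beta_\varepsilon\le C$, and put $J_0=\det\nabla_y\psi_0$. For $q\in H_0^1(\Omega)$,
$$\int g_\varepsilon q=-\int_{\Omega\cap\varepsilon Y_0}\partial_t(\det\nabla\psi_\varepsilon)\,q\circ\psi_\varepsilon=-\int_\Omega(1_{Y_0}\partial_tJ_0)(x,\tfrac x\varepsilon)\,q+O(\varepsilon)\|\nabla q\|.$$
By Poincaré's inequality on cubes, this equals $-\int\partial_t\Theta\,q+O(\varepsilon)\|\nabla q\|$. So Theorem 2 holds with $g=-\partial_t\Theta$ and $\gamma_\varepsilon\le C\varepsilon$.

### 8.3 Fixed periodic media with an outer wall

Suppose $\Omega_\varepsilon$ agrees with $\varepsilon Y$ outside a boundary layer of width $O(\varepsilon)$, where $Y$ is a cell. Then (Q) holds with $Z^\pm=Y$.

For the isolated obstacles of [Sh1], (A1) is clear. For (A2), solve $\operatorname{div}\varphi=h$ with zero boundary values in a ball or Lipschitz boundary cylinder of size $C_R\varepsilon$. Then apply Tartar's restriction operator [Ta; Sh1, Section 2]. It acts cube by cube, is bounded for $\|\cdot\|_\varepsilon$, and preserves a divergence that vanishes in the solid.

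The mesh hypothesis of [Lo] requires the fluid parts of cells, and of adjacent pairs of cells, to be uniformly John. It gives (A2) by the same mass transfer as in Lemma 10.

For these media, with walls at rest, Theorem 2 gives
$$\mathcal D_\varepsilon\le C\sqrt\varepsilon\,\|f\|_{H^1},\qquad \|p_\varepsilon-p\|_{\Omega_\varepsilon}\le C\varepsilon\|f\|_{H^1}.$$
If instead $F=f-\nabla p\in H^1$, as in [Lo], subtract $p$ from both pressures. The same bounds then hold with $\|F\|_{H^1}$.

### 8.4 Coalescing crystals

Consider case (O) with $N=3$. Let $\rho(y)=\sum_i\operatorname{dist}(y_i,\mathbb Z)$, and let $a(t,x)\in[\frac14,\frac34]$ be smooth with bounded derivatives. Put
$$\Omega_\varepsilon(t)=\{x\in\Omega:\rho(x/\varepsilon)>a(t,x)\},\qquad Y(t,x)=\{\rho>a(t,x)\}.$$
The solid consists of separate octahedra where $a<\frac12$, and forms a connected skeleton where $a>\frac12$.

In coordinates $z$ centred in a unit cube, the pore is $\{|z|_1<\frac32-a\}$. For small $\varepsilon$ it is star-shaped with respect to a fixed ball, and it contains fixed neighbourhoods of the face centres. So Lemma 10 applies.

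If $\rho(y)=a\ne\frac12$, some $y_i$ lies outside $\frac12\mathbb Z$, and the level set is locally a Lipschitz graph in that direction. Hence (L) holds whenever $\{x:a(t,x)=\frac12\}$ is a null set.

Let $\Xi_i=\sin(2\pi x_i/\varepsilon)$ and
$$b_\varepsilon=\frac{\varepsilon\,\partial_ta\;\Xi}{|\Xi|_1-\varepsilon\,\Xi\cdot\nabla a}.$$
Then $(\partial_t+b_\varepsilon\cdot\nabla)(\rho(x/\varepsilon)-a)=0$, so the walls move with $b_\varepsilon$. We have $|b_\varepsilon|\le C\varepsilon$ and $|\nabla b_\varepsilon|\le C/\operatorname{dist}(x/\varepsilon,\frac12\mathbb Z^3)$. The latter bound is square integrable in three dimensions, so $\beta_\varepsilon\le C$. The sources $g_\varepsilon$ converge weakly by periodic averaging. Theorem 1 therefore applies through coalescence. No rate is claimed for this example.

### 8.5 Nucleation and complete dissolution

Again consider case (O) with $N=3$. Let $Y_0$ be the cell of Theorem 3. Write $B_a=B(y_*,a)$, where $B_{8a_0}\subset Y_0\cap(0,1)^3$. For $0<a\le a_0$ put $Y_a=Y_0\setminus(\overline{B_a}+\mathbb Z^3)$.

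Let $a(t,x)=\alpha(t,x)_+$, where $\alpha\le a_0$ is smooth with bounded derivatives. In the $k$-th lattice cube use the pore $Y_{a(t,\varepsilon k)}$. Grains appear or disappear when $\alpha$ changes sign. Lemma 10 applies uniformly in the radii.

We claim that
$$\|G_{Y_a}-G_{Y_{a'}}\|\le C|a-a'|\qquad(0\le a,a'\le a_0).\tag{22}$$
This gives (Q), by taking the largest and smallest radii on $B(x,r+2\varepsilon)$.

Let $\|h\|=1$ and $w_a=G_{Y_a}h$. Near $y_*$, the field $w_0$ is bounded in $H^2\subset L^\infty\cap W^{1,6}$. Cut it off to zero on $B_a$, and correct the divergence in $B_{2a}\setminus B_a$. This changes its gradient by $O(\sqrt a)$ in $L^2$. The projection property gives $\|\nabla(w_a-w_0)\|^2\le Ca$. With Poincaré's inequality it follows that
$$\|\nabla w_a\|^2_{B_{4a}}+a^{-2}\|w_a\|^2_{B_{4a}}\le Ca.$$

For $a<a'\le2a$, take a radial diffeomorphism that maps $B_{a'}$ to $B_a$ and is the identity outside $B_{4a}$. After rescaling by $a$, it can be chosen $O((a'-a)/a)$-close to the identity in $C^2$. The Piola transform of $w_a$ is admissible for $Y_{a'}$, and it changes the functional in (2) by at most $C\frac{a'-a}{a}\cdot a$. Together with (9), this proves (22) for such pairs. Chaining and continuity at $a=0$ give the general case.

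In each cube take $b_\varepsilon=\varepsilon\,\partial_ta(t,\varepsilon k)\,\chi(y)\frac{y-y_*}{|y-y_*|}$, where $y=x/\varepsilon-k$ and $\chi\in C_c^\infty(B_{2a_0})$ equals $1$ on $B_{a_0}$. Then $\beta_\varepsilon\le C$. The mean of $g_\varepsilon$ on a full cube is the value at $\varepsilon k$ of the Lipschitz function $4\pi\alpha_+^2\partial_t\alpha=-\partial_t\Theta$. Hence $\gamma_\varepsilon\le C\varepsilon$, and both rates of Theorem 2 hold uniformly through these changes of topology.

## 9. Proof of Theorem 3

Here $p=0$ and $v_0=w:=W_Y\mathbf e_1$. Put $\pi=\pi_Y\cdot\mathbf e_1$. The pair $(w^\varepsilon,\varepsilon\pi^\varepsilon)$ solves the Stokes equations in $\Omega_\varepsilon$. The error $\mathcal D_\varepsilon$ is comparable to $\|v_\varepsilon-w^\varepsilon\|_\varepsilon$, and it tends to zero by Theorem 2.

**Pressure.** Suppose $\pi$ were constant. Then $w=w_1\mathbf e_1$ with $-\Delta w_1=1$ in $Y$, so $w_1>0$ in $Y$. Incompressibility gives $\partial_1w_1=0$. This is impossible on lines that meet a ball.

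So there is $\varphi_0\in C_c^\infty(Y)^N$ with $\int\pi\operatorname{div}\varphi_0=1$. Let $\varphi$ be the sum of those translates $\varphi_0(x/\varepsilon-k)$ that are supported in $\Omega$. Then $\|\varphi\|_\varepsilon\le C$, and
$$\int p_\varepsilon\operatorname{div}\varphi=\int\varepsilon\pi^\varepsilon\operatorname{div}\varphi+a_\varepsilon(v_\varepsilon-w^\varepsilon,\varphi)\to|\Omega|.$$
Since $\|\operatorname{div}\varphi\|\le C/\varepsilon$, we get $\|p_\varepsilon\|\ge c\varepsilon$.

**Velocity.** The matrix $e(w)$ is smooth in $Y$, trace-free and not identically zero. So there are a rational point $y_0\in Y$, a unit vector $n$ parallel to an integer vector, and a unit vector $\tau\perp n$ with $\tau\cdot e(w)(y_0)n>0$.

Let $\Omega$ be a cube with a face centred at $y_0$ and with outer normal $n$ there. Choose $m\in\mathbb N$ with $my_0\in\mathbb Z^N$, and let $1/\varepsilon\in1+m\mathbb N$. Then $y_0/\varepsilon\in y_0+\mathbb Z^N$. Hence at least $c\varepsilon^{1-N}$ of the points $\varepsilon(y_0+k)$ lie in the middle half of that face.

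Let $\vartheta\ge0$ be a nonzero radial bump function centred at $y_0$, with small support. Put
$$\psi=\big(n\cdot(y-y_0)\big)\vartheta,\qquad \varphi_0=(\partial_n\psi)\tau-(\partial_\tau\psi)n,\qquad \omega=2n\cdot e(\varphi_0)n.$$
The field $\varphi_0$ is solenoidal. On the plane $H=\{n\cdot(y-y_0)=0\}$ it satisfies $\varphi_0=\vartheta\tau$ and $2e(\varphi_0)n=\omega n$.

For each $k$ as above put $z(y)=v_\varepsilon(\varepsilon(y+k))-w(y)$, and let $H^-=\{n\cdot(y-y_0)<0\}$. Test (1) with $\varphi_0(x/\varepsilon-k)$, and integrate (10) by parts on $H^-$. This gives the first equality in
$$-2\int_H\vartheta\,\tau\cdot e(w)n=2\int_{H^-}e(z):e(\varphi_0)=\int_{H^-}z\cdot(\nabla\omega-\Delta\varphi_0).$$
The second equality is integration by parts, using $\operatorname{div}z=0$.

The left side is a nonzero constant, so $\|z\|_{H^-\cap\operatorname{supp}\vartheta}\ge c$. The rescaled supports are disjoint. Summing over $k$ gives $\|v_\varepsilon-w^\varepsilon\|_\Omega^2\ge c\varepsilon^N\varepsilon^{1-N}=c\varepsilon$. ∎
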